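\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\chara}{char}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\af}{\mathfrak a}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Polarizations are unobstructed]{Multichain ideals and all polarizations of Artinian monomial ideals are unobstructed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
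We prove the conjecture of Almousa, Fl{\o}ystad and Lohne that every polarization of an Artinian monomial ideal is a smooth point of the Hilbert scheme. These ideals are unobstructed, and over an infinite field their first order deformations extend to flat families over the affine line. The result covers the multichain ideals $I_r(P)$ of all finite posets. We deduce that every Artinian monomial algebra is the quotient, by a regular sequence, of a rigid normal Cohen--Macaulay domain with rational (in positive characteristic, $F$-rational) singularities.
\end{abstract}

\maketitle

\section*{Introduction}

In 2005 Herzog and Hibi \cite{HH} found that Cohen--Macaulay bipartite graphs are classified by finite posets. Ene, Herzog and Mohammadi \cite{EHM} carried the construction over to higher degrees. For a poset $P=\{p_1,\ldots,p_n\}$ and an integer $r\geq 1$ they defined the {\em multichain ideal}
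\[
I_r(P)=(x_{1j_1}x_{2j_2}\cdots x_{rj_r}\colon\; p_{j_1}\leq p_{j_2}\leq\cdots\leq p_{j_r}),
\]
and the ideal $I_{r,s}(P)$ generated by the divisors of degree $s$ of these monomials. They identified the Alexander duals as generalized Hibi ideals, and proved that all the ideals $I_{r,s}(P)$ are Cohen--Macaulay.

If $P$ is a chain, then $I_r(P)$ is an initial ideal of the ideal of maximal minors of a generic matrix. One would like to know whether for every poset there is a prime ideal which plays the part of the generic determinantal ideal. Fl{\o}ystad, Greve and Herzog \cite{FGH}, who call $I_r(P)$ a letterplace ideal, observed that it is a {\em polarization of an Artinian monomial ideal}. By this one means any squarefree monomial ideal which becomes an Artinian monomial ideal modulo a regular sequence of differences of variables. The usual polarization is one example, but in general there are many others \cite{AFL,FGM}. The question makes sense for all of them.

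It is a question of deformation theory. An ideal is {\em unobstructed} if its infinitesimal deformations can always be extended to higher order, and it is {\em rigid} if all of them are trivial. Monomial ideals are often obstructed. Indeed, Hilbert schemes have arbitrarily bad singularities \cite{Va}, and every singular point degenerates to a singular monomial point. The best known monomial points which are always smooth are the lexicographic ideals \cite{RS}. It was therefore a surprise when Fl{\o}ystad and Nematbakhsh \cite{FN} showed that $I_2(P)$ is unobstructed and deforms to a rigid ideal, provided that the Hasse diagram of $P$ is a rooted tree. Their proof consists in writing down the deformed equations, and they conjectured that their results hold for every finite poset. Almousa, Fl{\o}ystad and Lohne \cite[Sections 1.2 and 3]{AFL} went much further. They conjectured that every first order deformation of any polarization of any Artinian monomial ideal lifts to a global deformation, and that such an ideal is a smooth point on any Hilbert scheme.

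Our main result, Theorem~\ref{main}, is that all these ideals are unobstructed, over every field. In fact less than the Cohen--Macaulay property is needed. The theorem holds for each squarefree monomial ideal of height $n$ which contains $n$ pairwise coprime monomials and whose residue class ring satisfies Serre's condition $(S_2)$. Besides the ideals $I_r(P)$, examples are the edge ideals of all Cohen--Macaulay very well-covered graphs, and the ideals of the non-shellable balls in \cite{FGM}.

The cotangent modules $T^1$ and $T^2$ of Stanley--Reisner rings were described degree by degree by Altmann and Christophersen \cite{AC}, and Nematbakhsh \cite{Ne} gave a criterion for the vanishing of $T^2$ for quadratic monomial ideals. Vanishing of $T^2$ cannot be the reason for our theorem, since it fails already for $I_2(P)$ when $P$ is a chain with three elements. Instead we compare the ideal with a complete intersection contained in it, as is customary in linkage theory \cite{Bu}. In Theorem~\ref{normal} we find that the normal module is a direct sum of $n$ squarefree monomial ideals. In Section~2 this is used to confine the obstructions to $n$ multidegrees. If $T^1$ has no elements of negative degree, these multidegrees are never reached. Otherwise we deform the ideal to one of the same kind in fewer variables, and conclude by induction.

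Section~3 contains the two assertions of the conjecture in \cite{AFL}. By Corollary~\ref{hilbert} the ideal is a smooth point of Grothendieck's Hilbert scheme and of every multigraded Hilbert scheme on which it lies, and we obtain a formula for the dimension of its component. By Theorem~\ref{global}, over an infinite field each first order deformation extends to a flat family of ideals over the affine line.

In the last section we return to the question asked above. Theorem~\ref{rigid} shows that the total space of the deformations is a rigid normal Cohen--Macaulay domain with rational singularities, just as a generic determinantal ring is. It follows in Corollary~\ref{special} that every Artinian monomial ideal, and every ideal $I_{r,s}(P)$, is a specialization of a prime ideal of this kind. Rigid deformations are known to exist for ideals in the linkage class of a complete intersection, by the work of Herzog \cite{He} and Buchweitz \cite{Bu}, but already $(x,y,z)^2$ lies outside that class.

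One part of the conjecture in \cite{FN} is not decided here. Our rigid domain is a finitely generated flat algebra over a polynomial ring of parameters. We do not show that the original variables and the parameters suffice to generate it, as they do for rooted trees, and we do not give closed formulas for its equations.

\section{Polarizations and their normal module}

We first describe the class of ideals to be studied. Let $K$ be a field, and let $V$ be a finite set of variables, partitioned into nonempty sets $V_1,\ldots,V_n$ with $n\geq 1$. We call these sets the {\em colors}. The polynomial ring $S=K[V]$ is $\ZZ^V$-graded, and $\mm$ denotes its graded maximal ideal. Put
\[
f_i=\prod_{x\in V_i}x\qquad\text{and}\qquad \ff=(f_1,\ldots,f_n).
\]
For $W\subseteq V$ let $\pp_W$ be the prime ideal generated by $W$. A {\em transversal} is a set $c\subseteq V$ with exactly one element of each color. The ideal $\ff$ is the intersection of the primes $\pp_c$ over all transversals $c$. For a nonempty set $C$ of transversals we define
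\[
I_C=\bigcap_{c\in C}\pp_c .
\]
Unless stated otherwise we write $I=I_C$, $R=S/I$ and $d=\dim R=|V|-n$.

Suppose that an unmixed squarefree monomial ideal of height $n$ contains $n$ pairwise coprime monomials, so that it is of K\"onig type in the sense of \cite{HM}. Enlarge the supports of these monomials to a partition of the variables. Then the ideal contains $\ff$, and hence is of the form $I_C$. A polarization of an Artinian monomial ideal in $n$ variables is Cohen--Macaulay of height $n$ and contains the polarizations of $n$ pure powers. So it is one of the ideals $I_C$; see also \cite{AFL,FGM}. For the multichain ideal $I_r(P)$ we have $V_j=\{x_{1j},\ldots,x_{rj}\}$, and by \cite[Theorem~1.1]{EHM} the set $C$ consists of the graphs of the order preserving maps $P\to\{1<\cdots<r\}$.

Two transversals are {\em adjacent} if they differ in exactly one color. For $W\subseteq V$ let $C_W=\{c\in C\colon c\subseteq W\}$. We call $C$ {\em locally connected} if each nonempty set $C_W$ is connected with respect to adjacency. This property passes from $C$ to the sets $C_W$. If $x$ is a variable with $x\notin I$ and $W=V\setminus\{x\}$, then
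\begin{equation}\label{localize}
R_x=R'[x,x^{-1}],\qquad\text{where}\quad R'=K[W]/I_{C_W}.
\end{equation}
The next lemma is a well-known criterion, stated in our notation.

\begin{Lemma}\label{serre}
The ring $R$ satisfies $(S_2)$ if and only if $C$ is locally connected.
\end{Lemma}

\begin{proof}
The minimal primes of $R_{\pp_W}$ correspond to the elements of $C_W$, and the sum of two of them has height one exactly when the transversals are adjacent. A local ring with $(S_2)$ is connected in codimension one \cite{Ha1}, which gives one implication.

For the converse, (\ref{localize}) and induction on $|V|$ show that $(S_2)$ holds away from $\mm$. Since $R$ is reduced, we may assume $d\geq 2$. The simplicial complex of $I$ has the facets $V\setminus c$ with $c\in C$, and so it is connected. Hochster's formula \cite[Theorem~5.3.8]{BH} yields $\depth R\geq 2$.
\end{proof}

A {\em boundary edge of color $i$} is a set $e=c\cup c'$, where $c\in C$ and $c'\notin C$ are transversals which differ only in the color $V_i$. Then $\pp_eR$ is a prime ideal of height one. We set
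\[
J_i=\bigcap_{e}\pp_eR,
\]
where $e$ runs through the boundary edges of color $i$. If there are none, then $J_i=R$. These ideals determine the {\em normal module} $N=\Hom_S(I,R)$.

\begin{Theorem}\label{normal}
Let $C$ be locally connected. Then the map
\[
\rho\colon N\to R^n,\qquad \varphi\mapsto(\varphi(f_1),\ldots,\varphi(f_n)),
\]
is injective, and its image is $J_1\oplus\cdots\oplus J_n$.
\end{Theorem}

\begin{proof}
Put $J=J_1\oplus\cdots\oplus J_n$. Since $f_1,\ldots,f_n$ is a regular sequence in $I$, we have $\Hom_S(\ff,R)=R^n$, and $\rho$ is the restriction map. Let $\qq\supseteq I$ be a prime ideal of $S$ whose image in $R$ has height at most one. Then $\qq$ contains at most $n+1$ variables. We compare $\rho(N)$ and $J$ at $\qq$.

If all transversals contained in $\qq$ belong to $C$, then $I_\qq=\ff_\qq$. In this case $\rho_\qq$ is bijective and $J_\qq=R_\qq^n$. This applies in particular to the minimal primes of $I$. As $R$ is reduced, it follows that $\rho$ is injective.

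Otherwise $\qq=\pp_e$ for a boundary edge $e=c\cup\{y\}$ with $c\in C$, say of color $i$. Then $I_\qq=(\pp_c)_\qq$, and this ideal is generated by the regular sequence consisting of $f_i/y$ and the $f_j$ with $j\neq i$. Hence the image of $\rho_\qq$ consists of all vectors whose $i$th entry lies in $yR_\qq=\qq R_\qq$. This is again $J_\qq$.

It remains to see that a vector $v\in R^n$ belongs to $J$, or to $\rho(N)$, as soon as it does so at all these primes $\qq$. For $J$ this is clear from the definition. For $\rho(N)$, note that $v$ defines a unique homomorphism from $I$ to the total ring of fractions of $R$. By assumption its values lie in $R_\qq$ for all $\qq$ as above. By $(S_2)$ they lie in $R$.
\end{proof}

For a monomial $m\in J_j$ we let $\theta_{j,m}\in N$ be the homomorphism with $f_j\mapsto m$ and $f_i\mapsto 0$ for $i\neq j$. It has degree $\deg m-\deg f_j$, and these homomorphisms generate $N$. For $x\in V_j$ the derivation $\partial/\partial x$ induces $\theta_{j,f_j/x}$. Thus we obtain the module $T^1=\Coker(\Der_K(S,R)\to N)$, which for $I_2(P)$ was computed in \cite[Section~6]{FN}.

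\begin{Corollary}\label{tone}
If $C$ is locally connected, then
\[
T^1\cong\bigoplus_{j=1}^n J_j/(f_j/x\colon\; x\in V_j)R .
\]
\end{Corollary}

\section{The obstructions of $I_C$}

We recall what we need from deformation theory, and refer to \cite{Ar}, \cite{LS} and \cite[Sections 3, 6 and 10]{Ha2}. For the moment $I$ may be any ideal of $S$. Fix a row $g=(g_1,\ldots,g_a)$ of generators of $I$, and a matrix $M$ whose columns generate the module $Z\subseteq S^a$ of relations of $g$. Let $Z_0\subseteq Z$ be generated by the Koszul relations. The $R$-module $T^2=T^2(R)$ is defined by the exact sequence
\begin{equation}\label{ttwo}
0\to N\to \Hom_S(S^a,R)\to\Hom_R(Z/Z_0,R)\to T^2\to 0 .
\end{equation}
More generally there are modules $T^i(R,X)$ with coefficients in an $R$-module $X$. They depend only on $R$ and $X$, they commute with localization, and a short exact sequence of coefficients gives a long exact sequence.

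Let $A$ be an Artinian local $K$-algebra with residue field $K$. A {\em deformation} of $I$ over $A$ is an ideal $I_A\subseteq A[V]$ which reduces to $I$ and for which $A[V]/I_A$ is flat over $A$. Equivalently, $I_A$ is generated by a lift $\tilde g$ of $g$ such that $\tilde g\tilde M=0$ for some lift $\tilde M$ of $M$.

Let $A'\to A$ be a {\em small extension}, that is, a surjection of such algebras whose kernel $\af$ is annihilated by the maximal ideal of $A'$. Lift $\tilde g$ and $\tilde M$ arbitrarily to $A'[V]$. Their product has entries in $\af\otimes S$ and defines a class in $\af\otimes T^2$, the {\em obstruction}. It is zero if and only if $I_A$ lifts to a deformation over $A'$. In that case the lifts of $\tilde g$ and $\tilde M$ can be chosen with product zero, and $\af\otimes N$ acts simply transitively on the liftings of $I_A$. If all data, including $A'\to A$, are graded, then the obstruction is homogeneous of degree zero, and when it vanishes the lifts can be chosen homogeneous.

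The coordinates in $T^2$ of such classes, for all $A'\to A$ and all $I_A$, will be called the {\em obstructions of $I$}. The ideal $I$ is {\em unobstructed} if all of them are zero. This is a property of the $K$-algebra $R$ alone.

\begin{Theorem}\label{main}
Let $C$ be locally connected. Then $I_C$ is unobstructed over every field. In particular, every polarization of an Artinian monomial ideal is unobstructed, and so is $I_r(P)$ for every finite poset $P$ and all $r\geq 1$.
\end{Theorem}

We prepare the proof by five lemmas. The first three are general, and $I$ is an arbitrary ideal in them.

\begin{Lemma}\label{support}
Let $z\in V$, and suppose that $R_z\cong R'[z,z^{-1}]$ as $K[z]$-algebras, where $R'$ is a finitely generated $K$-algebra such that $R'\otimes_KK(z)$ is unobstructed over $K(z)$. Then each obstruction of $I$ is annihilated by a power of $z$.
\end{Lemma}

\begin{proof}
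Inverting the nonzero elements of $K[z]$ turns a deformation of $I$ over $A$ into a deformation of $R'\otimes_KK(z)$ over $A\otimes_KK(z)$. The construction of the obstruction is compatible with this localization. Hence each obstruction of $I$ maps to zero in $T^2\otimes_{K[z]}K(z)$. But $(T^2)_z=T^2(R')\otimes_KK[z,z^{-1}]$ is torsion free over $K[z]$, so the obstruction is zero already in $(T^2)_z$.
\end{proof}

A {\em formal family} with parameters $t=t_1,\ldots,t_\mu$ is a pair of lifts $\hat g$, $\hat M$ of $g$, $M$ to $S[[t]]$ with $\hat g\hat M=0$. The coefficient of $t_k$ in $\hat g$ defines an element $\theta_k\in N$. We call the family {\em full} if $\theta_1,\ldots,\theta_\mu$ generate the $R$-module $T^1$. An unobstructed ideal has a full formal family, since one can lift $g+\sum_k t_k\theta_k(g)$ order by order. The converse also holds.

\begin{Lemma}\label{full}
Suppose that $I$ has a full formal family. Then the deformations of $I$ over $A$ are exactly the ideals generated by the images of $\hat g$ under the substitutions
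\[
x\mapsto x+\xi_x,\qquad t_k\mapsto\tau_k,\qquad\text{where}\quad \xi_x,\tau_k\in\mm_AA[V].
\]
In particular, $I$ is unobstructed.
\end{Lemma}

\begin{proof}
Each substitution preserves the equation $\hat g\hat M=0$, and so gives a deformation. For the converse we use induction on the length. Let $A'\to A$ be a small extension with kernel $K\varepsilon$, and let $I_{A'}$ be a deformation whose reduction to $A$ is given by a substitution. Lift the $\xi_x$ and $\tau_k$ to $A'[V]$. The resulting deformation differs from $I_{A'}$ by $\varepsilon\varphi$ for some $\varphi\in N$. Since the family is full, we can write $\varphi=\sum_x a_x\,\partial/\partial x+\sum_kb_k\theta_k$ with $a_x,b_k\in S$. Adding $\varepsilon a_x$ to $\xi_x$ and $\varepsilon b_k$ to $\tau_k$, we obtain $I_{A'}$. The last assertion follows because substitutions can always be lifted.
\end{proof}

\begin{Lemma}\label{section}
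Let $z$ be a new variable, let $I^*\subseteq S[z]$ be an ideal which reduces to $I$ modulo $z$, and suppose that $z$ is a nonzerodivisor on $R^*=S[z]/I^*$. Assume that
\begin{enumerate}
\item[(i)] the map $N^*=\Hom_{S[z]}(I^*,R^*)\to\Hom_{S[z]}(I^*,R)=N$ is surjective;
\item[(ii)] $R^*$ and $z$ satisfy the hypothesis of Lemma~\ref{support}.
\end{enumerate}
Then $I$ is unobstructed.
\end{Lemma}

\begin{proof}
Consider the exact sequence
\[
T^1(R^*,R^*)\to T^1(R^*,R)\to T^2(R^*,R^*)\xrightarrow{\ z\ }T^2(R^*,R^*).
\]
By (i) the first map is surjective, so $z$ is a nonzerodivisor on $T^2(R^*)$. Together with (ii) and Lemma~\ref{support} this shows that $I^*$ is unobstructed.

Since $z$ is regular on $R^*$, setting $z=0$ in a deformation of $I^*$ gives a deformation of $I$. It is enough to show that every deformation of $I$ arises in this way. Let $A'\to A$ be a small extension with kernel $\af$, let $I_{A'}$ be given, and assume by induction that its reduction $I_A$ comes from a deformation $I^*_A$. Choose a lifting $I^*_{A'}$ of $I_A^*$. Its restriction to $z=0$ differs from $I_{A'}$ by an element of $\af\otimes N$. By (i) we can remove this difference by acting on $I^*_{A'}$ with an element of $\af\otimes N^*$.
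\end{proof}

From now on $I=I_C$ again, with $C$ locally connected. The next lemma locates the part of $T^2$ which is not seen by localization.

\begin{Lemma}\label{socle}
Suppose that $n\geq 2$, $d\geq 3$, and $|V_j|\geq 2$ for all $j$. If $H^0_\mm(T^2)\neq 0$, then
\begin{enumerate}
\item[(a)] $H^0_\mm(T^2)$ is concentrated in the multidegrees $-\deg f_1,\ldots,-\deg f_n$;
\item[(b)] $|V_j|=2$ and $J_j\neq R$ for all $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Choose for $g$ a row of monomials which begins with $f_1,\ldots,f_n$, and let $Q=R^a/N$. We have $\depth R\geq 2$, and $\Hom_R(Z/Z_0,R)$ is the kernel of a map of free $R$-modules. So its local cohomology vanishes in cohomological degrees $0$ and $1$, and (\ref{ttwo}) gives $H^0_\mm(T^2)\cong H^1_\mm(Q)$. By Theorem~\ref{normal} the projection $R^a\to R^n$ induces a map of exact sequences
\[
\begin{array}{ccccccccc}
0&\to&N&\to&R^a&\to&Q&\to&0\\
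&&\|&&\downarrow&&\downarrow\\
0&\to&N&\to&R^n&\to&\bigoplus_iR/J_i&\to&0.
\end{array}
\]
The connecting map $H^1_\mm(Q)\to H^2_\mm(N)$ is injective, because $H^1_\mm(R)=0$, and it factors through the connecting map of the lower row. Restoring the degree shifts, we get an embedding
\begin{equation}\label{embedding}
H^0_\mm(T^2)\hookrightarrow\bigoplus_{i=1}^nH^1_\mm(R/J_i)(\deg f_i).
\end{equation}
If $J_i\neq R$, then $R/J_i$ is the Stanley--Reisner ring of the complex $\Gamma_i$ whose facets are the sets $V\setminus e$, with $e$ a boundary edge of color $i$. This complex is pure of dimension $d-2\geq 1$. By Hochster's formula, $H^1_\mm(R/J_i)$ is therefore concentrated in multidegree zero, where it equals $\tilde H^0(\Gamma_i;K)$. This proves (a).

(b) By what we just saw, some $\Gamma_i$ is disconnected. Let $e$ and $e'$ be boundary edges of color $i$ whose facets lie in different components. These facets are disjoint, which means that
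\begin{equation}\label{cover}
e\cup e'=V.
\end{equation}
Hence $|V_j|=2$ for $j\neq i$.

Put $b=e\setminus V_i$ and $U=\{x\in V_i\colon b\cup\{x\}\in C\}$, and define $b'$ and $U'$ in the same way from $e'$. Both $U$ and $U'$ are nonempty proper subsets of $V_i$. The pairs $\{x,y\}\subseteq V_i$ which are separated by $U$ form a connected graph on $V_i$, so one of them is also separated by $U'$. For this pair, $b\cup\{x,y\}$ and $b'\cup\{x,y\}$ are boundary edges of color $i$. As $n\geq 2$, their facets meet $V\setminus e$ and $V\setminus e'$, respectively, and so lie in different components. Applying (\ref{cover}) to these two edges we find $V_i=\{x,y\}$.

It follows that $n=d\geq 3$. Suppose that $J_j=R$ for some $j$, necessarily $j\neq i$. Then $C$ is invariant under exchanging the two variables of $V_j$. This exchange takes $e$ to a boundary edge $e''$ of color $i$. The facet $V\setminus e''$ meets $V\setminus e'$ in the color $V_j$, by (\ref{cover}), and it meets $V\setminus e$ in any third color. This contradicts the choice of $e$ and $e'$.
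\end{proof}

If $\depth R\geq 3$, both connecting maps in this proof are bijective, and so is (\ref{embedding}). For the chain $p_1<p_2<p_3$ and $r=2$, the complex $\Gamma_2$ consists of two disjoint edges. Thus $T^2\neq 0$ in this case, as claimed in the introduction.

The last lemma shows that a first order deformation of negative degree can be used to merge two colors into one.

\begin{Lemma}\label{merge}
Suppose that $V_1=\{x,y\}$, $V_2=\{u,w\}$ and $u\in J_1$. Give a new variable $z$ the multidegree $\deg(xy)-\deg u$. Then there is a homogeneous ideal $I^*\subseteq S[z]$ which reduces to $I$ modulo $z$, such that $z$ is a nonzerodivisor on $R^*=S[z]/I^*$ and
\[
R^*_z\cong R'[z,z^{-1}],\qquad R'=K[V\setminus\{u\}]/I_{C'} .
\]
Here $C'$ is a locally connected set of transversals for the colors $\{x,y,w\},V_3,\ldots,V_n$.
\end{Lemma}

\begin{proof}
Since $u\in J_1$, no boundary edge of color $1$ contains $w$. So for a transversal $b$ of $V_3,\ldots,V_n$ we have $b\cup\{x,w\}\in C$ if and only if $b\cup\{y,w\}\in C$. Let $D$ be the set of those $b$ for which this holds, and put
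\[
I^*=\bigcap_{c\in C,\ u\in c}\pp_cS[z]\ \cap\ \bigcap_{b\in D}\big(\pp_bS[z]+(w,\ xy-zu)\big).
\]
This is an intersection of homogeneous prime ideals not containing $z$, and its image modulo $z$ is contained in $I$. Clearly $xy-zu\in I^*$. If a monomial of $I$ is not divisible by $xy$, say not by $x$, then for each $b\in D$ it lies in $\pp_b+(w,x)$, hence in $\pp_b+(w)$. So it belongs to $I^*$. Therefore the image of $I^*$ is all of $I$.

After inverting $z$ we can eliminate $u=xy/z$. This gives the stated isomorphism with $C'=\pi(C)$, where
\[
\pi(c)=c\setminus\{u\}\quad\text{if } u\in c,\qquad \pi(c)=c\setminus\{x,y\}\quad\text{if } w\in c .
\]
The map $\pi$ takes adjacent transversals to adjacent or equal ones. Given $W'\subseteq V\setminus\{u\}$, let $W=W'\cup\{u\}$ if $W'$ contains $x$ or $y$, and let $W=W'\cup\{x\}$ otherwise. In both cases $C'_{W'}=\pi(C_W)$. Hence $C'$ is locally connected.
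\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $|V|$, for all fields at once. If $n=1$, then $I$ is principal and $T^2=0$. So let $n\geq 2$. A color with only one element can be deleted without changing $R$, and thus we may assume that $|V_j|\geq 2$ for all $j$. Then $d\geq n$. If $d=2$, then $I$ is a Cohen--Macaulay ideal of height two. Such ideals are unobstructed, because their deformations are obtained by deforming the Hilbert--Burch matrix \cite{Sch}. So let $d\geq 3$.

By (\ref{localize}), the induction hypothesis and Lemma~\ref{support}, each obstruction is annihilated by a power of every variable $x\notin I$. The variables in $I$ annihilate $T^2$. Hence all obstructions of $I$ lie in $H^0_\mm(T^2)$, and we may assume that this module is not zero. By Lemma~\ref{socle} every color has two elements, no $J_j$ is the unit ideal, and
\begin{equation}\label{where}
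\text{all obstructions of $I$ lie in }\ \bigoplus_{i=1}^n\,(T^2)_{-\deg f_i}.
\end{equation}
In particular they have total degree $-2$. By Corollary~\ref{tone}, the module $T^1$ is generated by the $\theta_{j,m}$, where $m\in J_j$ is a monomial which is nonzero in $R$ and involves no variable of $V_j$. None of these monomials is $1$. We distinguish two cases.

\medskip
{\em Case 1: all these monomials $m$ have degree at least two.} Then $T^1$ has homogeneous generators $\theta_1,\ldots,\theta_\mu$ of total degrees $\delta_k\geq 0$. Give $t_k$ the degree $-\delta_k$, so that $g+\sum_k t_k\theta_k(g)$ defines a homogeneous deformation over $K[t]/(t)^2$. Suppose that it has been lifted homogeneously to $K[t]/(t)^l$. In the obstruction to the next lifting, the coefficient of $t^\alpha$ has total degree $\sum_k\alpha_k\delta_k\geq 0$. By (\ref{where}) it is zero, and we can continue. In the limit we obtain a full formal family, and $I$ is unobstructed by Lemma~\ref{full}.

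\medskip
{\em Case 2: one of these monomials is a variable.} After renumbering the colors we are in the situation of Lemma~\ref{merge}, whose notation we use. The induction hypothesis applies to $C'$ and gives condition (ii) of Lemma~\ref{section}. It remains to verify condition (i). So let $\theta=\theta_{j,m}$, where $m\in J_j$ is a monomial which is nonzero in $R$. We have to lift $\theta$ to a homomorphism $I^*\to R^*$. Derivations lift, and hence we may assume that $\theta$ is different from $\theta_{2,w}=\partial/\partial u$.

Let $g^*$ and $M^*$ be homogeneous lifts of $g$ and $M$ which form a presentation of $I^*$. Suppose that for some $k\geq 1$ we have lifted $\theta$ to a homomorphism $\varphi\colon I^*\to R^*/(z^k)$ of the same multidegree. Represent $\varphi(g^*)$ by a homogeneous row $v$ over $S[z]$. Then $vM^*=g^*M'+z^kh$ for a homogeneous matrix $M'$ and a homogeneous row $h$. If $\varepsilon^2=0$, this says that
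\[
(g^*+\varepsilon v)(M^*-\varepsilon M')=\varepsilon z^kh .
\]
Thus $g^*+\varepsilon v$ defines a deformation of $I$ over $K[z,\varepsilon]/(z^{k+1},\varepsilon z^k,\varepsilon^2)$, and the class of $h$ in $T^2$ is the obstruction to lifting it to $K[z,\varepsilon]/(z^{k+1},\varepsilon^2)$. This class has multidegree $\deg m-\deg f_j-k\deg z$. If it were nonzero, then by (\ref{where}) we would have an equality of monomials
\[
m\,u^kf_i=(xy)^kf_j\qquad\text{for some } i .
\]
Since $xy\in I$, one of $x$ and $y$ does not divide $m$. This forces $f_i=xy$ and $k=1$. Then $f_j=mu$, so that $j=2$ and $m=w$, which we excluded.

Hence the class of $h$ is zero, that is, $h\equiv v'M$ modulo $I+(z)$ for some homogeneous row $v'$. The row $v-z^kv'$ now defines a lift of $\varphi$ to $R^*/(z^{k+1})$. So $\theta$ lifts homogeneously modulo every power of $z$. The variable $z$ has total degree one, so $R^*\to R^*/(z^k)$ is bijective in total degrees less than $k$. Since $I^*$ has finitely many generators and relations, for large $k$ our lift is a homomorphism $I^*\to R^*$. This proves (i), and $I$ is unobstructed by Lemma~\ref{section}.

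\medskip
The last sentence of the theorem follows from Lemma~\ref{serre}, since the ideals in question are Cohen--Macaulay; for $I_r(P)$ see \cite[Theorem~2.4]{EHM}.
\end{proof}

The theorem does not extend to all the ideals $I_{r,s}(P)$. If $P$ has one element, then $I_{4,2}(P)$ defines the four coordinate axes in affine $4$-space, and this curve is obstructed \cite{St}.

\section{Hilbert schemes and global deformations of $I_C$}

In this section $C$ is locally connected, so all results apply to polarizations of Artinian monomial ideals. We begin with the Hilbert schemes. For the multigraded ones we refer to Haiman and Sturmfels \cite{HS}.

\begin{Corollary}\label{hilbert}
\begin{enumerate}
\item[(a)] Let $S$ be graded by an abelian group in such a way that the variables are homogeneous and the graded components of $R$ have finite dimension. Then $I_C$ is a smooth point of its multigraded Hilbert scheme, and the component through this point has dimension
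\[
\sum_{i=1}^n\dim_K(J_i)_{\deg f_i}.
\]
\item[(b)] For the standard grading, $\Proj R$ is a smooth point of the Hilbert scheme of $\PP^{|V|-1}$. If $d\geq 2$, the dimension of its component is given by the same formula.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) The points with values in an Artinian local algebra $A$ which are centered at $I$ are the homogeneous deformations of $I$, with $A$ in degree zero. By Theorem~\ref{main} they lift along every small extension, and the lifts can be chosen homogeneous. So the point is smooth. The tangent space is $N_0$, whose dimension is given by Theorem~\ref{normal}.

(b) If $d\leq 1$, then $\Proj R$ consists of at most two reduced points, and the assertion is clear. If $d\geq 2$, then $\depth R\geq 2$. In this case the embedded deformations of $\Proj R$ are the same as the homogeneous deformations of $I$, see \cite[Section~8]{Ha2}, and (a) applies.
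\end{proof}

For example, $(x,y,z)^2$ has two polarizations up to isomorphism \cite{FGM}, and for both of them $\dim_KR_2=15$. One is $I_2(P)$ for the chain with three elements. Here $J_1$ and $J_3$ define two meeting lines and $J_2$ defines two skew lines, so the formula gives $10+9+10=29$. For the usual polarization each $J_i$ defines two skew lines, and we get $27$. These are the dimensions of the families of quartic scrolls and of Veronese surfaces in $\PP^5$.

\begin{Corollary}\label{initial}
Let $L\subseteq S$ be a graded ideal which has $I_C$ as an initial ideal. Then $\Proj S/L$ is a smooth point of the Hilbert scheme, and it lies on the same component as $\Proj R$.
\end{Corollary}

\begin{proof}
The smooth locus and the irreducible components of the Hilbert scheme are stable under the diagonal torus. The smooth locus is open, and $\Proj R$ lies in the closure of the orbit of $\Proj S/L$.
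\end{proof}

To pass from formal families to algebraic ones we use Artin approximation in the form due to Popescu \cite{Po}, see \cite[Tag 0AH5]{Stacks}. Applied to the henselization of $S[t]$ along the ideal $(t)$, it says the following. If a finite system of polynomial equations over $S[t]$ has a solution in $S[[t]]$, and $q\geq 1$, then it has a solution in an \'etale $S[t]$-algebra $E$ with $E/(t)E=S$ which agrees with the given one modulo $(t)^q$.

By {\em shrinking} a $K[t]$-algebra $B$ we mean inverting an element which is congruent to $1$ modulo $(t)$. This does not change the rings $B/(t)^kB$. Each open subset of $\Spec B$ which contains $\Spec B/(t)B$ contains the spectrum of such a localization.

\begin{Lemma}\label{algebraic}
Let $\hat g$, $\hat M$ be a formal family with $\mu$ parameters, and let $q\geq 1$. Then there are an \'etale $S[t]$-algebra $E$ with $E/(t)E=S$ and a row $g'$ over $E$ with $g'\equiv\hat g$ modulo $(t)^q$, such that $B=E/(g')$ is flat over $K[t]$ and has dimension $d+\mu$.
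\end{Lemma}

\begin{proof}
Approximate the solution $\hat g$, $\hat M$ of the equation $\hat g\hat M=0$ by a solution $g'$, $M'$ over $E$. Since $E/(t)^kE=S[t]/(t)^k$, the row $g'$ defines a deformation of $I$ over $K[t]/(t)^k$ for every $k$. By the local criterion, $B$ is flat over $K[t]$ at all primes containing $(t)$. In particular it has dimension $d+\mu$ at the maximal ideals containing $(t)$. The flat locus is open, so it suffices to shrink $E$.
\end{proof}

The case $q=2$ of the next theorem is the lifting of first order deformations to global ones. For a finite field, Lemma~\ref{algebraic} still gives a finitely generated flat $K[t]$-algebra, but we do not claim that it is a quotient of $S[t]$.

\begin{Theorem}\label{global}
Let $K$ be infinite, let $t$ be a single variable, and let $q\geq 1$. Then every deformation of $I_C$ over $K[t]/(t^q)$ is the reduction of an ideal $L\subseteq S[t]$ for which $S[t]/L$ is flat over $K[t]$.
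\end{Theorem}

\begin{proof}
By Theorem~\ref{main} the deformation extends to a formal family. Let $B$ be as in Lemma~\ref{algebraic}. Since $S[t]\to B/t^qB$ is surjective, $B$ is generated as an $S[t]$-algebra by elements $y_1,\ldots,y_k\in t^qB$. We get rid of them by a general projection.

Put $\nu=|V|$. The generators embed $\Spec B$ in $\Aff^{\nu+k}\times\Aff^1$. Let $Y$ be its closure in $\PP^{\nu+k}\times\Aff^1$, and let $y_0=0$ be the hyperplane at infinity. Every component of $Y$ dominates $\Aff^1$, so the fibre $Y_0$ over $t=0$ has dimension at most $d\leq\nu-1$. Hence for general $\lambda_{xl}\in K$ the $\nu$ linear forms
\[
x'=x+\sum_{l=1}^k\lambda_{xl}\,y_l,\qquad x\in V,
\]
have no common zero on $Y_0\cap\{y_0=0\}$. As $Y$ is proper over $\Aff^1$, the same holds for all fibres over a neighborhood $\{h\neq 0\}$ of $0$, where $h\in K[t]$. Over this neighborhood the linear projection given by $y_0$ and the $x'$ is finite on $Y$.

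Let $L$ be the kernel and $B'$ the image of the $K[t]$-algebra homomorphism $S[t]\to B$ with $x\mapsto x'$. We have shown that $X=B_h/B'_h$ is a finitely generated $B'_h$-module. Since $x'\equiv x$ modulo $t^qB$, we have $X=tX$, and therefore multiplication by $t$ is bijective on $X$. By the snake lemma $B'/t^qB'\cong B/t^qB$, so $L$ reduces to the given deformation. Finally $B'\subseteq B$ is torsion free, and hence flat, over $K[t]$.
\end{proof}

\section{The rigid deformation of $I_C$}

We now study the total space of a full family in the Cohen--Macaulay case. A finitely generated $K$-algebra $B$ is {\em rigid} if $T^1(B,B)=0$.

\begin{Theorem}\label{rigid}
Let $R=S/I_C$ be Cohen--Macaulay. Then there is a finitely generated flat algebra $B$ over a polynomial ring $K[t_1,\ldots,t_\mu]$ with $B/(t)B=R$, such that
\begin{enumerate}
\item[(a)] every deformation of $I_C$ is obtained from the equations of $B$ by a substitution as in Lemma~\ref{full};
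\item[(b)] $B$ is rigid;
\item[(c)] $B$ is a normal Cohen--Macaulay domain;
\item[(d)] $B$ has rational singularities if $\chara K=0$, and is $F$-rational if $\chara K>0$.
\end{enumerate}
\end{Theorem}

For part (d) we recall some facts, see \cite{Sm} and \cite[Section~8]{ST}. Let $A$ be a Cohen--Macaulay local ring, essentially of finite type over a perfect field of characteristic $p$. The dual of Frobenius is an additive map $\kappa\colon\omega_A\to\omega_A$ with $\kappa(a^p\eta)=a\kappa(\eta)$. We call a submodule $\tau\subseteq\omega_A$ {\em stable} if $\kappa(\tau)\subseteq\tau$. If $A$ is a domain, then it is $F$-rational if and only if $0$ and $\omega_A$ are the only stable submodules. Regular rings are $F$-rational. If $t_1,\ldots,t_\mu$ is a regular sequence, then $\omega_{A/(t)}=\omega_A/(t)\omega_A$, and the map $\kappa$ of $A/(t)$ is induced by $\eta\mapsto\kappa((t_1\cdots t_\mu)^{p-1}\eta)$.

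Let $U\subseteq\Spec R$ be the open set of primes $\qq$ with $I_\qq=\ff_\qq$. The following argument is in the spirit of Fedder and Watanabe \cite{FW}.

\begin{Lemma}\label{frobenius}
Let $K$ be perfect of characteristic $p$, let $R$ be Cohen--Macaulay, and let $B$ be a finitely generated flat $K[t]$-algebra with $B/(t)B=R$. Let $\qq$ be a prime of $B$ containing $(t)$, and let $\tau\subseteq\omega_{B_\qq}$ be a stable submodule which agrees with $\omega_{B_\qq}$ at all points of $U\cap\Spec R_\qq$. Then $\tau=\omega_{B_\qq}$.
\end{Lemma}

\begin{proof}
The image $\bar\tau$ of $\tau$ in $\omega_{R_\qq}$ is stable, and by Nakayama's lemma it is enough to prove $\bar\tau=\omega_{R_\qq}$. We have
\[
\omega_R=(\ff:I)/\ff\subseteq S/\ff=\omega_{S/\ff},
\]
and this inclusion is compatible with $\kappa$. The map $\kappa$ on $\omega_S=S$ takes $\prod_{x\in V}x^{p-1}$ to $1$. Since this monomial equals $(f_1\cdots f_n)^{p-1}$, on $S/\ff$ we have $\kappa(1)=1$, and hence $\kappa(h^p)=h$ for all $h$.

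Let $h\in\ff:I$. Then every prime of $R$ not containing $h$ lies in $U$. So $\omega_{R_\qq}/\bar\tau$ is annihilated by a power of $h$, and $h^{p^e}\in\bar\tau$ for large $e$. It follows that $h=\kappa^e(h^{p^e})\in\bar\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We may assume that $K$ is a prime field. Indeed, $K$ is then perfect and $\Spec B$ has a rational point, so all assertions survive an extension of the field; for $F$-rationality see \cite{Ve}.

By Theorem~\ref{main} there is a full formal family. Let $B=E/L$ with $L=(g')$ be obtained from it by Lemma~\ref{algebraic} with $q=2$. The image of $g'$ in $S[[t]]$ belongs again to a full formal family, which gives (a). Rigidity, normality, the Cohen--Macaulay property and the properties in (d) hold on open sets (see again \cite{Ve}). So it is enough to prove them at the primes $\qq$ containing $(t)$, and then to shrink $B$. Since $\Spec R$ is connected, a further shrinking makes the normal ring $B$ a domain.

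(b) By flatness $L/(t)L=I$, and so $\Hom_E(L,R)=N$. The module $\Der_K(E,R)$ is free on the $\partial/\partial x$ and the $\partial/\partial t_k$, and $\partial/\partial t_k$ maps to $\theta_k\in N$. As the family is full, the map
\begin{equation}\label{jacobi}
\Der_K(E,R)\to\Hom_E(L,R)
\end{equation}
is surjective. In other words, $T^1(B,R)=0$. Put $B_k=B/(t_1,\ldots,t_k)$. The exact sequences
\[
T^1(B,B_{k-1})\xrightarrow{\ t_k\ }T^1(B,B_{k-1})\to T^1(B,B_k),
\]
Nakayama's lemma and descending induction on $k$ show that $T^1(B,B)_\qq=0$.

(c) The ring $B_\qq$ is Cohen--Macaulay, since $R$ is and $t$ is a regular sequence. Suppose that $I_\qq$ is generated by $n$ elements. Then so is $L_\qq$, the module $N_\qq$ is free of rank $n$, and the surjectivity of (\ref{jacobi}) says that the Jacobian matrix of these generators has rank $n$ at $\qq$. Hence $B$ is smooth at $\qq$. This applies to all points of $U$ and, by the proof of Theorem~\ref{normal}, to all primes of $R$ of height at most one.

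Thus the singular locus of $B$ meets $\Spec R$ in codimension at least two. Cutting with $t_1,\ldots,t_\mu$ lowers dimensions by at most $\mu$. So for every $\qq\supseteq(t)$ the singular locus of $B_\qq$ is empty or has dimension at most $\dim R_\qq-2+\mu=\dim B_\qq-2$. By Serre's criterion $B_\qq$ is normal.

(d) Let $\chara K=p$, and let $\tau\neq 0$ be a stable submodule of $\omega_{B_\qq}$. Its localizations are nonzero and stable, so $\tau$ agrees with $\omega_{B_\qq}$ at all regular points, and in particular on $U$. By Lemma~\ref{frobenius} we have $\tau=\omega_{B_\qq}$. Hence $B_\qq$ is $F$-rational.

Let $K=\QQ$, and shrink $B$ so that (c) holds. Choose a resolution of singularities $\pi\colon Y\to\Spec B$ which is an isomorphism over the smooth locus, and put $\tau=\pi_*\omega_Y\subseteq\omega_B$. By Kempf's criterion we have to show that $\tau=\omega_B$ along $\Spec R$, that is, that $X=\omega_B/(\tau+(t)\omega_B)$ is zero. Spread out all data over a localization of $\ZZ$. For large primes $p$, the reduction of $R$ is Cohen--Macaulay, the reduction of $B$ is flat over $\mathbb F_p[t]$, and the reduction of $\pi$ is an isomorphism over a neighborhood of $U$. Moreover the reduction of $\tau$ is the direct image of the canonical sheaf of the reduction of $Y$, and so it is stable \cite{Sm,ST}. By Lemma~\ref{frobenius} the reduction of $X$ is zero for all large $p$. Hence $X=0$.
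\end{proof}

\begin{Corollary}\label{special}
Let $A$ be the quotient of a polynomial ring over $K$ by an Artinian monomial ideal, or by a multichain ideal $I_{r,s}(P)$. Then $A$ is the quotient by a regular sequence of a finitely generated $K$-algebra with the properties {\em (b)}, {\em (c)} and {\em (d)} of Theorem~\ref{rigid}.
\end{Corollary}

\begin{proof}
In both cases $A$ is the quotient of a Cohen--Macaulay ring $S/I_C$ by a regular sequence of differences of variables. For an Artinian ideal take any polarization. For $I_{r,s}(P)$ take $I_s(P\times Q)$, where $Q$ is the chain with $r-s+1$ elements, see \cite[Section~3.1]{FGH}. Now apply Theorem~\ref{rigid}.
\end{proof}

Suppose that the variables can be given positive weights for which $T^1$ is generated in negative degrees. Then the parameters of a homogeneous full family have positive degree, so its equations are polynomials, and one can take $B=S[t]/(\hat g)$ in Theorem~\ref{rigid}. This is the situation for $I_2(P)$ when $P$ is a rooted tree \cite[Section~5]{FN}.

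Such weights need not exist. If the Hasse diagram of $P$ is a hexagon with three minimal and three maximal elements, then after renaming the variables
\[
I_2(P)=(u_iw_i,\ u_iu_{i+1}\colon\; i\in\ZZ/6\ZZ).
\]
By Corollary~\ref{tone} the six homomorphisms $u_iw_i\mapsto w_{i-1}u_{i+2}$ are among the minimal generators of $T^1$, and their multidegrees add up to zero. We do not know whether $B$ can always be chosen as a quotient of $S[t]$.

\end{document}
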